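\documentclass[a4paper,11pt]{amsart}

\usepackage[textwidth=15cm, textheight=21cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{stmaryrd}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Qbar}{\overline{\mathbb{Q}}_p}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Falg}{\overline{\mathbb{F}}_q}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}

\newtheorem{teo}{Theorem}[section]
\newtheorem*{teo2}{Theorem}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{remark}
\newtheorem{osse}[teo]{Remark}

\title[A short proof of the Main Conjecture for function fields]{Stickelberger series, Jacobians and a short proof of the Main Conjecture for function fields}
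\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent Bandini and Coscelli proved an Iwasawa Main Conjecture for the tower obtained from the $\pp$-power torsion of a Hayes module: a value of the Stickelberger series generates the Fitting ideal of the $\chi$-part of the class group. We give a short proof, which exhibits this module as the cokernel of one square matrix over the Iwasawa algebra and computes the determinant. The tools are Hilbert 90 and Weil's degree and fixed point formulas for Jacobians. The theorem of Greither and Popescu, $1$-motives and crystalline cohomology are not used.
\end{abstract}

\maketitle

\section{Introduction}

A Main Conjecture in Iwasawa theory describes the class groups in a $p$-adic tower of global fields by means of a $p$-adic $L$-function. The model is the theorem of Mazur and Wiles \cite{MW} on cyclotomic fields, and for $\Zp^d$-extensions of function fields of characteristic $p$ there are results of Crew \cite{Crew} and of Burns, Lai and Tan \cite{Bur}. The cyclotomic towers of a function field come from the torsion of rank one Drinfeld modules. Their Galois groups contain $\Zp^\infty$, so their Iwasawa algebras are not noetherian. The Main Conjecture for these towers was proved by Angl\`es, Bandini, Bars and Longhi \cite{ABBL} over $\Fq(t)$, and by Bandini and Coscelli \cite{BC} over a general function field.

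The proof in \cite{BC} starts from the theorem of Greither and Popescu on Fitting ideals of Tate modules of Picard $1$-motives \cite[Theorem 4.3]{GP}. At the prime $p$ that theorem depends on the Deuring--Shafarevich formula, on Berthelot's crystalline expression for $L$-functions and on the comparison of crystalline and \'etale cohomology. The passage to the infinite level then requires a study of the norm maps between class groups and a compactness argument for limits of Fitting ideals, modelled on \cite{GK}. Two later approaches cover other towers as well. Bley and Popescu \cite{BP} also start from \cite{GP} and take the limit of the Tate modules of the $1$-motives. Burns, Daoud and Liang \cite{BDL} apply a structure theory over non-noetherian rings to the Weil-\'etale cohomology of $\mathbb{G}_m$.

\subsection{Our results}
We prove the Main Conjecture of \cite{BC} from the classical theory of Jacobians. Let $F$ be a global function field of characteristic $p$ with constant field $\Fq$, and let $\infty$ be a prime of $F$. As in \cite{BC}, we assume that $\infty$ has degree $1$ and that $p$ does not divide the class number $h^0(F)$ (but see Remark \ref{RemGeneral}). Let $A$ be the ring of functions regular away from $\infty$, $H_A$ its Hilbert class field and $\Phi$ a Hayes module. Fix a prime $\pp$ of $A$ and put
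\[ F_n=H_A(\Phi[\pp^{n+1}]),\qquad G_n=\Gal(F_n/F)=G_0\times\Gamma_n,\qquad \Gamma_n=\Gal(F_n/F_0). \]
Let $C_n$ be the $p$-part of the group of degree zero divisor classes of $F_n$, and let $C_\infty$ be the inverse limit of the $C_n$ under norms. Let $W\subset\Qbar$ be generated over $\Zp$ by the $|G_0|$-th roots of unity, and put $R_n=W[\Gamma_n]$ and $\Lambda=\varprojlim R_n$.

Throughout the paper $\chi:G_0\to W^\times$ is a character which is \emph{nontrivial on} $\Delta:=\Gal(F_0/H_A)$. It is of \emph{type 1} if it is nontrivial on the inertia group $I_\infty\subseteq\Delta$ of $\infty$, and of \emph{type 2} otherwise. These are exactly the characters treated in \cite{BC}. Extend $\chi$ to a map of $R_n$-algebras $W[G_n]\to R_n$, let $S=\{\pp,\infty\}$, and write $d_\nu$ and $\phi_\nu$ for the degree and the Frobenius of a prime $\nu$. The $\chi$-part of the Stickelberger series and its modification are the following elements of $R_n\llbracket X\rrbracket$:
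\[ \Theta_n(X,\chi)=\prod_{\nu\notin S}\bigl(1-\chi(\phi_\nu^{-1})X^{d_\nu}\bigr)^{-1},\qquad
\Theta_n^\sharp(X,\chi)=\begin{cases}\Theta_n(X,\chi)&\text{for type 1,}\\[2pt] \Theta_n(X,\chi)/(1-X)&\text{for type 2.}\end{cases} \]
They are compatible with the projections $R_{n+1}\to R_n$. We shall see that they are polynomials, so $\Theta_\infty^\sharp(1,\chi):=(\Theta_n^\sharp(1,\chi))_n$ is an element of $\Lambda$.

\subsubsection{Analytic side}
Let $T_n$ be the $\chi$-part of the $p$-adic Tate module of the Jacobian of $F_n$. In Section \ref{SecAnalytic} we show that, after applying any character of $\Gamma_n$, the eigenvalues of Frobenius on $T_n$ are those reciprocal roots of $\Theta_n^\sharp(X,\chi)$ which are $p$-adic units (Theorem \ref{ThmFactor}). This is the step where crystalline cohomology is usually invoked. We use instead the fact that the degree of a separable isogeny is the number of points in its kernel.

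\subsubsection{Algebraic side}
In Section \ref{SecAlgebraic} we read off the $W$-rank of $T_n$ from the Stickelberger series. Together with Hilbert 90, this forces $T_n$ to be free over $R_n$, of a rank $r$ independent of $n$. Frobenius then acts on the whole tower through a single matrix, and we obtain the following statement, which contains \cite[Theorems 5.21 and 5.22]{BC}.

\begin{teo2}{\rm (Theorem \ref{ThmMain})}
Let $\chi$ be of type $1$ or $2$. There are an $r\times r$ matrix $M$ over $\Lambda$ and a unit $u\in\Lambda^\times$ such that
\[ C_\infty(\chi)\simeq\Lambda^r/(1-M)\Lambda^r\qquad\text{and}\qquad \Theta_\infty^\sharp(1,\chi)=u\det(1-M). \]
The $\Lambda$-module $C_\infty(\chi)$ is finitely generated and torsion, and
\[ \Fitt_\Lambda\bigl(C_\infty(\chi)\bigr)=\bigl(\Theta_\infty^\sharp(1,\chi)\bigr). \]
\end{teo2}

In \cite{BC} torsion is stated under the hypothesis $\Theta_\infty^\sharp(1,\chi)\neq0$; the proof below shows that this always holds.

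\begin{osse}
Several ideas are borrowed. The plan of combining a free Tate module with the unit root factor of an $L$-function is that of \cite{GP}, and Lemma \ref{LemDescent} is a variant of \cite[Theorem 3.1]{GP}. Freeness is deduced from invariants and a rank count as in the work of Nakajima \cite{Nak} and in \cite{GP}. Congruences of zeta functions were used to compute $p$-ranks by Shiomi \cite{Shi}. Limits of Tate modules are taken in \cite{BC} and \cite{BP}, and square presentations appear in \cite{BDL}. The statements of Propositions \ref{PropUnitRoot} and \ref{PropL} are classical. Our contribution is the route: taking $\chi$-parts at the outset removes the $1$-motives, and one computation with degrees of isogenies yields both the rank of $T_n$ and the determinant of Frobenius.
\end{osse}

\subsection{Setting and notations}
We use only the following properties of the tower (see \cite{Hayes} or \cite[Chapter 7]{Goss}).
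\begin{enumerate}
\item[(H1)] $F_n/F$ is abelian and unramified outside $S$, and $F_n$ has constant field $\Fq$. In $G_n=G_0\times\Gamma_n$, the factor $G_0$ has order prime to $p$ and $\Gamma_n$ is a $p$-group.
\item[(H2)] The inertia group of $\pp$ in $G_n$ contains $\Delta$.
\item[(H3)] The inertia and decomposition groups of $\infty$ in $G_n$ both equal $I_\infty\subseteq\Delta$.
\end{enumerate}
We also fix some conventions.
\begin{itemize}
\item $|\cdot|_p$ is the absolute value of $\Qbar$ with $|p|_p=p^{-1}$.
\item For a character $\rho$ of a finite abelian group $G$ we put $e_\rho=|G|^{-1}\sum_{g\in G}\rho(g)g^{-1}$.
\item For a $G_0$-module $D$ we put $D(\chi)=e_\chi(W\otimes D)$. The tensor product is over $\Z$ for discrete modules and over $\Zp$ for pro-$p$ modules; for finite $p$-groups the two agree. This functor is exact, and $D(\chi)=0$ if $\Delta$ acts trivially on $D$. One has $C_\infty(\chi)=\varprojlim C_n(\chi)$.
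\item $R_n$ is a local ring, with maximal ideal $\mm_n=(p,\,\gamma-1:\gamma\in\Gamma_n)$ and residue field $\kappa=W/pW$. A character $\psi:\Gamma_n\to\Qbar^\times$ is extended $W$-linearly to $R_n$, and coefficientwise to $R_n\llbracket X\rrbracket$. An element of $R_n$ killed by every $\psi$ is zero.
\item The Fitting ideal of the cokernel of a square matrix is, by definition, generated by its determinant. We need nothing else about Fitting ideals.
\end{itemize}

\section{Stickelberger series and Jacobians}\label{SecAnalytic}

\subsection{The formulas of Weil}
Let $Y$ be a smooth, projective, geometrically connected curve over $\Fq$. Let $J$ be its Jacobian and $\End(J)$ the ring of endomorphisms of $J$ defined over $\Fq$. We write $\pi$ for the $q$-power Frobenius morphism of $Y$ and of $J$. It has zero differential, it is bijective on $\Falg$-points and it is central in $\End(J)$. The Tate module $T_p(J)=\varprojlim J(\Falg)[p^k]$ is $\Zp$-free of finite rank, and the $p$-primary part of the divisible torsion group $J(\Falg)$ is $T_p(J)\otimes\Qp/\Zp$.

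Fix a prime $\ell\neq p$ and an embedding of abstract fields $\Q_\ell\hookrightarrow\Qbar$, and put $V=T_\ell(J)\otimes_{\Z_\ell}\Qbar$. We quote two results of Weil.
\begin{enumerate}
\item[(W1)] For $\beta\in\End(J)$, the characteristic polynomial of $\beta$ on $V$ has coefficients in $\Z$, and $\det(\beta\,|\,V)=\deg\beta$ (see \cite[\S19, Theorem 4]{Mum}).
\item[(W2)] For a nonconstant morphism $f:Y\to Y$, the intersection number of the graph of $f$ with the diagonal is $1-\Tr(f_*\,|\,V)+\deg f$, where $f_*$ is induced by the push-forward of divisors (see \cite[Proposition 11.2]{MilJV}).
\end{enumerate}

\subsection{Unit roots and the $p$-adic Tate module}
By (W1) the eigenvalues $a$ of $\pi$ on $V$ satisfy $|a|_p\leqslant1$. Write $V=V^{u}\oplus V^{0}$, where $V^u$ (resp.\ $V^0$) is the sum of the generalized eigenspaces with $|a|_p=1$ (resp.\ $|a|_p<1$). Both summands are stable under $\End(J)$. All eigenvalues of $\pi$ on $T_p(J)$ are units, because $\pi$ is an automorphism of this module.

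The next result is usually derived from Dieudonn\'e theory. Our proof uses Hida's projector $\lim\pi^{k!}$, followed by an argument of Weil (compare \cite[Lemma 12.10]{MilAV}).

\begin{prop}\label{PropUnitRoot}
Every $\beta\in\End(J)$ has the same characteristic polynomial on $V^u$ and on $T_p(J)$.
\end{prop}

\begin{proof}
For $k\geqslant1$ put $\beta_k=1+\pi^{k!}(\beta-1)$. Its differential is the identity, so it is a separable isogeny and $\deg\beta_k$ is the order of its kernel on $J(\Falg)$. The $p$-part of this group is the kernel of $\beta_k$ on $T_p(J)\otimes\Qp/\Zp$, which has order $|\det(\beta_k\,|\,T_p(J))|_p^{-1}$. By (W1),
\[ \det(\beta_k\,|\,V)\in\Z\qquad\text{and}\qquad |\det(\beta_k\,|\,V)|_p=|\det(\beta_k\,|\,T_p(J))|_p\,. \]
On each of $V^u$, $V^0$ and $T_p(J)\otimes\Qbar$ we can triangularize $\pi$ and $\beta$ simultaneously. If their diagonal entries are $a_i$ and $b_i$, the determinant of $\beta_k$ is $\prod_i(1+a_i^{k!}(b_i-1))$. As $k\to\infty$, the power $a^{k!}$ tends to $1$ if $|a|_p=1$ and to $0$ if $|a|_p<1$. Hence, for every $\beta\in\End(J)$,
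\begin{equation}\label{EqDet}
\det(\beta\,|\,V^u)\in\Zp\qquad\text{and}\qquad|\det(\beta\,|\,V^u)|_p=|\det(\beta\,|\,T_p(J))|_p\,.
\end{equation}

Let $P$ and $Q$ be the characteristic polynomials of $\beta$ on $V^u$ and on $T_p(J)$. Applying \eqref{EqDet} to $m-\beta$ gives $P(m)\in\Zp$ for all $m\in\Z$, so $P\in\Qp[t]$. Its roots are algebraic integers, so $P\in\Zp[t]$. Applying \eqref{EqDet} to $f(\beta)$ gives
\[ \prod_{P(b)=0}|f(b)|_p=\prod_{Q(b)=0}|f(b)|_p \]
(roots counted with multiplicity) for all $f\in\Z[t]$, and by continuity for all $f\in\Zp[t]$. Take $f=h+p^k$, where $h\in\Zp[t]$ is a monic irreducible factor of $PQ$. For large $k$, the factor $|f(b)|_p$ equals $p^{-k}$ if $h(b)=0$, and equals the nonzero constant $|h(b)|_p$ otherwise. Therefore $h$ has the same multiplicity in $P$ and in $Q$, and $P=Q$.
\end{proof}

\subsection{Factorization of the Stickelberger series}
Let $Y_n$ be the curve with function field $F_n$, and let $J_n$ and $V_n$ be attached to it as above. The group $G_n$ acts $\Falg$-linearly on $K_n:=\Falg F_n$. Hence it acts on the places of $K_n$, which are the points $y\in Y_n(\Falg)$, by the rule $f(gy)=(g^{-1}f)(y)$. This gives a ring homomorphism $\Z[G_n]\to\End(J_n)$.

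If $y$ lies above the prime $\nu$ of $F$, its stabilizer is the inertia group $I_\nu\subseteq G_n$. Let $\phi_\nu\in G_n$ be a Frobenius at $\nu$, defined modulo $I_\nu$. For $f\in F_n$ regular at $y$ we have $f(\pi^{d_\nu}y)=f(y)^{q^{d_\nu}}=(\phi_\nu f)(y)$, so
\begin{equation}\label{EqFrob}
\pi^{d_\nu}y=\phi_\nu^{-1}y\,.
\end{equation}

\begin{prop}\label{PropL}
Let $\psi$ be a character of $\Gamma_n$ and let $\rho=\chi\psi$, a character of $G_n$. Then
\[ \psi\bigl(\Theta_n^\sharp(X,\chi)\bigr)=\det(1-X\pi\,|\,e_\rho V_n). \]
In particular $\Theta_n^\sharp(X,\chi)$ is a polynomial.
\end{prop}

\begin{proof}
Let $S_\rho$ be the set of primes $\nu$ with $\rho(I_\nu)\neq1$. By (H1)--(H3), $S_\rho=S$ for type 1, while $S_\rho=\{\pp\}$ and $\rho(\phi_\infty)=1$ for type 2. In both cases the left hand side is
\[ \prod_{\nu\notin S_\rho}\bigl(1-\rho(\phi_\nu)^{-1}X^{d_\nu}\bigr)^{-1}=\exp\sum_{m\geqslant1}c_m\frac{X^m}{m},\qquad\text{where }\ c_m=\sum_{\nu\notin S_\rho,\ d_\nu\mid m}d_\nu\,\rho(\phi_\nu)^{-m/d_\nu}. \]
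We compute in two ways the sum $\Sigma$ of $\rho(g)$ over all pairs $(g,y)\in G_n\times Y_n(\Falg)$ with $\pi^my=gy$.

In such a pair $y$ lies above a prime $\nu$ with $d_\nu\mid m$. There are $d_\nu|G_n|/|I_\nu|$ points above such a $\nu$. By \eqref{EqFrob}, for each of them the admissible $g$ form the coset $\phi_\nu^{-m/d_\nu}I_\nu$. The sum of $\rho$ over this coset is $0$ if $\nu\in S_\rho$, and $|I_\nu|\rho(\phi_\nu)^{-m/d_\nu}$ otherwise. Thus $\Sigma=|G_n|c_m$.

On the other hand, $g^{-1}\pi^m$ has degree $q^m$ and zero differential, so its graph meets the diagonal transversally. By (W2) it has $1+q^m-\Tr(g^{-1}\pi^m\,|\,V_n)$ fixed points. Since $\rho\neq1$, we get $\Sigma=-|G_n|\Tr(e_\rho\pi^m\,|\,V_n)$.

Hence $c_m=-\Tr(\pi^m\,|\,e_\rho V_n)$, which proves the formula. The coefficients of $\Theta_n^\sharp(X,\chi)$ in degree greater than $\dim V_n$ are killed by every $\psi$, so they vanish.
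\end{proof}

Put $T_n=T_p(J_n)(\chi)$. It is an $R_n$-module, free of finite rank over $W$. The space $T_n\otimes_W\Qbar$ is the direct sum, over the characters $\psi$ of $\Gamma_n$, of
\[ T_{n,\psi}:=T_n\otimes_{R_n,\psi}\Qbar\simeq e_{\chi\psi}\bigl(T_p(J_n)\otimes_{\Zp}\Qbar\bigr). \]

\begin{teo}\label{ThmFactor}
For every character $\psi$ of $\Gamma_n$ one has
\[ \psi\bigl(\Theta_n^\sharp(X,\chi)\bigr)=\det(1-X\pi\,|\,T_{n,\psi})\cdot u_\psi(X), \]
where $u_\psi(X)$ is a finite product of factors $1-aX$ with $|a|_p<1$.
\end{teo}

\begin{proof}
Let $\rho=\chi\psi$. By Proposition \ref{PropUnitRoot}, each $g\pi^m$ with $g\in G_n$ and $m\geqslant 1$ has the same trace on $V_n^u$ and on $T_p(J_n)\otimes\Qbar$. By linearity so does $e_\rho\pi^m$, whence $\det(1-X\pi\,|\,e_\rho V_n^u)=\det(1-X\pi\,|\,T_{n,\psi})$. Now apply Proposition \ref{PropL} and take $u_\psi(X)=\det(1-X\pi\,|\,e_\rho V_n^0)$.
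\end{proof}

\section{Stickelberger series and class groups}\label{SecAlgebraic}

\subsection{Freeness of the Tate modules}
Let $r=\rank_WT_0$.

\begin{lemma}\label{LemRank}
One has $\rank_WT_n=r\,|\Gamma_n|$.
\end{lemma}

\begin{proof}
Reduce the identity of Theorem \ref{ThmFactor} modulo the maximal ideal of the valuation ring of $\Qbar$. The factor $u_\psi$ reduces to $1$ and the eigenvalues of $\pi$ on $T_{n,\psi}$ are units. So $\dim T_{n,\psi}$ is the degree of the reduction of $\psi(\Theta_n^\sharp(X,\chi))$. The values of $\psi$ on $\Gamma_n$ are $p$-power roots of unity and reduce to $1$, so this reduction is that of $\Theta_0^\sharp(X,\chi)$. Thus $\dim T_{n,\psi}$ depends neither on $n$ nor on $\psi$, and it equals $r$. Now sum over $\psi$.
\end{proof}

For $n\geqslant m$, pull-back and push-forward of divisors along $Y_n\to Y_m$ induce maps $i:J_m\to J_n$ and $N:J_n\to J_m$. They commute with $\pi$ and with the action of $G_n$, and $i\circ N=\sum_{h\in H}h$, where $H=\Gal(F_n/F_m)$. Put
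\[ B_n=J_n(\Falg)(\chi)=T_n[1/p]/T_n\,. \]

\begin{lemma}\label{LemDescent}
The map $i:B_m\to B_n^H$ is an isomorphism.
\end{lemma}

\begin{proof}
The group $\Delta$ acts trivially on $\Falg^\times$ and on $\Div(K_n)/\Div^0(K_n)=\Z$. So the $\chi$-parts of these groups vanish, and we have an exact sequence
\begin{equation}\label{EqDiv}
0\longrightarrow K_n^\times(\chi)\longrightarrow\Div(K_n)(\chi)\longrightarrow B_n\longrightarrow0\,.
\end{equation}
By (H2), $\Delta$ also fixes every point above $\pp$, so at any level these points contribute nothing to the middle term. The other points of $Y_n(\Falg)$ are permuted freely by $H$, by (H1) and (H3). Hence pull-back identifies $\Div(K_m)(\chi)$ with $\Div(K_n)(\chi)^H$.

Since $W$ is flat over $\Z$, taking $\chi$-parts commutes with the cohomology of the finite group $H=\Gal(K_n/K_m)$. Thus $K_n^\times(\chi)^H=K_m^\times(\chi)$, and $H^1(H,K_n^\times(\chi))=0$ by Hilbert 90. Taking $H$-invariants in \eqref{EqDiv} now gives $B_n^H\simeq\Div(K_m)(\chi)/K_m^\times(\chi)=B_m$.
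\end{proof}

Since $T_n=\Hom(\Qp/\Zp,B_n)$ and $T_n/pT_n\simeq B_n[p]$, the lemma gives
\begin{equation}\label{EqInv}
i:T_m\xrightarrow{\ \sim\ }T_n^H\qquad\text{and}\qquad T_0/pT_0\simeq(T_n/pT_n)^{\Gamma_n}.
\end{equation}

\begin{prop}\label{PropFree}
The $R_n$-module $T_n$ is free of rank $r$, and $N:T_n\to T_m$ is surjective for all $n\geqslant m$.
\end{prop}

\begin{proof}
Let $T_n^*=\Hom_W(T_n,W)$, with $R_n$ acting through $T_n$. The space $T_n^*/\mm_nT_n^*$ is the $\kappa$-dual of $(T_n/pT_n)^{\Gamma_n}$, so it has dimension $r$ by \eqref{EqInv}. Nakayama's lemma provides a surjection $R_n^r\to T_n^*$. By Lemma \ref{LemRank} both sides are free over $W$ of the same rank, so it is an isomorphism. The group ring $R_n$ is isomorphic to its $W$-dual as an $R_n$-module, hence $T_n\simeq T_n^{**}\simeq R_n^r$.

In particular $T_n$ is free over $W[H]$, so $T_n^H=(\sum_{h\in H}h)T_n=i(NT_n)$. By \eqref{EqInv} this means $NT_n=T_m$.
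\end{proof}

\subsection{Presentation of the class groups: finite level}
By Proposition \ref{PropFree}, $N$ induces a surjection $T_{n+1}/\mm_{n+1}T_{n+1}\to T_n/\mm_nT_n$ of $r$-dimensional $\kappa$-spaces, hence an isomorphism. By Nakayama's lemma, any lift of a basis of $T_n$ is therefore a basis of $T_{n+1}$. Choose a basis of $T_0$ and lift it successively. Then $N:T_{n+1}\to T_n$ becomes the natural projection $R_{n+1}^r\to R_n^r$. Since $N$ commutes with $\pi$, the matrices $M_n$ of $\pi$ on $T_n=R_n^r$ are the images of one $r\times r$ matrix $M$ over $\Lambda$. (If $r=0$, the determinants below are $1$.)

\begin{prop}\label{PropPres}
The element $\det(1-M_n)$ is not a zero divisor in $R_n$, and there are exact sequences
\begin{equation}\label{EqPres}
0\longrightarrow R_n^r\xrightarrow{\ 1-M_n\ }R_n^r\longrightarrow C_n(\chi)\longrightarrow0\,,
\end{equation}
compatible with the projections $R_{n+1}^r\to R_n^r$ and the norms $C_{n+1}(\chi)\to C_n(\chi)$.
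\end{prop}

\begin{proof}
The group of degree zero divisor classes of $F_n$ is $J_n(\Fq)$, the kernel of $1-\pi$ on $J_n(\Falg)$. So $C_n(\chi)$ is the kernel of $1-\pi$ on $B_n$. As this kernel is finite, $1-\pi$ is injective, hence bijective, on the finite dimensional space $T_n[1/p]$. In particular $\det(1-M_n)$ is a unit of $R_n[1/p]$. The snake lemma for $1-\pi$ acting on
\[ 0\longrightarrow T_n\longrightarrow T_n[1/p]\longrightarrow B_n\longrightarrow0 \]
gives $C_n(\chi)\simeq T_n/(1-\pi)T_n$. By naturality this isomorphism commutes with $N$.
\end{proof}

\begin{prop}\label{PropUnit}
The power series $U_n(X):=\Theta_n^\sharp(X,\chi)/\det(1-XM_n)\in R_n\llbracket X\rrbracket$ is a polynomial, and $U_n(1)\in R_n^\times$.
\end{prop}

\begin{proof}
The quotient is defined because the denominator has constant term $1$. Since $\psi(M_n)$ is the matrix of $\pi$ on $T_{n,\psi}$, Theorem \ref{ThmFactor} says that $\psi(U_n)=u_\psi$. This is a polynomial for each of the finitely many $\psi$, so $U_n$ is a polynomial. Taking $\psi$ trivial, we see that the augmentation of $U_n(1)$ is a product of factors $1-a$ with $|a|_p<1$. It is thus a unit of $W$, and $U_n(1)\notin\mm_n$.
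\end{proof}

\subsection{Infinite level and the Main Conjecture}

\begin{teo}[Main Conjecture]\label{ThmMain}
Let $\chi$ be of type $1$ or $2$. Then $C_\infty(\chi)\simeq\Lambda^r/(1-M)\Lambda^r$, and $\Theta_\infty^\sharp(1,\chi)=u\det(1-M)$ for some $u\in\Lambda^\times$. The $\Lambda$-module $C_\infty(\chi)$ is finitely generated and torsion, and
\[ \Fitt_\Lambda\bigl(C_\infty(\chi)\bigr)=\bigl(\Theta_\infty^\sharp(1,\chi)\bigr). \]
\end{teo}

\begin{proof}
The transition maps between the left hand terms of \eqref{EqPres} are surjective, so the inverse limit
\[ 0\longrightarrow\Lambda^r\xrightarrow{\ 1-M\ }\Lambda^r\longrightarrow C_\infty(\chi)\longrightarrow0 \]
is exact. Hence $C_\infty(\chi)$ is finitely presented and its Fitting ideal is generated by $\det(1-M)$. This element kills $C_\infty(\chi)$. It is not a zero divisor, since none of its images $\det(1-M_n)$ is one, so $C_\infty(\chi)$ is torsion.

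The polynomials $U_n$ are compatible with the projections $R_{n+1}\to R_n$, because their numerators and denominators are. By Proposition \ref{PropUnit}, $u:=(U_n(1))_n$ is a unit of $\Lambda$, and $\Theta_n^\sharp(1,\chi)=U_n(1)\det(1-M_n)$ for all $n$. Therefore $\Theta_\infty^\sharp(1,\chi)=u\det(1-M)$.
\end{proof}

\begin{osse}\label{RemGeneral}
The hypothesis $p\nmid h^0(F)$ enters only through (H1). If it fails, add at the bottom of the tower the maximal subextension of $F_0/F$ of degree prime to $p$, and renumber. Then $G_0$ is the prime-to-$p$ part of $G_n$ and $\Gamma_n$ is its Sylow $p$-subgroup. Properties (H1)--(H3) hold with the same group $\Delta$, so Theorem \ref{ThmMain} holds over the resulting algebra $\Lambda$.

The hypothesis $\chi(\Delta)\neq1$, on the other hand, is needed in our argument to discard the wildly ramified points in Lemma \ref{LemDescent}. Like the Main Conjecture of \cite{BC}, Theorem \ref{ThmMain} says nothing about the characters trivial on $\Delta$ (type 3); for these see \cite{BBC}.
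\end{osse}

\begin{thebibliography}{99}

\bibitem{ABBL} B. Angl\`es - A. Bandini - F. Bars - I. Longhi, ``Iwasawa Main Conjecture for the Carlitz cyclotomic extension and applications'', \emph{Math. Ann.} \textbf{376} (2020), 475--523.

\bibitem{BBC} A. Bandini - F. Bars - E. Coscelli, ``Fitting ideals of class groups in Carlitz-Hayes cyclotomic extensions'', arXiv:1811.06611.

\bibitem{BC} A. Bandini - E. Coscelli, ``Stickelberger series and Main Conjecture for function fields'', \emph{Publ. Mat.} \textbf{65} (2021), 459--498 (numbering as in the arXiv version of March 2021).

\bibitem{BP} W. Bley - C.D. Popescu, ``Geometric main conjectures in function fields'', arXiv:2209.02440.

\bibitem{Bur} D. Burns, ``Congruences between derivatives of geometric $L$-functions'', with an appendix by D. Burns, K.F. Lai and K.-S. Tan, \emph{Invent. Math.} \textbf{184} (2011), 221--256.

\bibitem{BDL} D. Burns - A. Daoud - D. Liang, ``On non-Noetherian Iwasawa theory'', arXiv:2401.02946.

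\bibitem{Crew} R. Crew, ``$L$-functions of $p$-adic characters and geometric Iwasawa theory'', \emph{Invent. Math.} \textbf{88} (1987), 395--403.

\bibitem{Goss} D. Goss, \emph{Basic Structures of Function Field Arithmetic}, Springer-Verlag, 1996.

\bibitem{GK} C. Greither - M. Kurihara, ``Stickelberger elements, Fitting ideals of class groups of CM-fields, and dualisation'', \emph{Math. Z.} \textbf{260} (2008), 905--930.

\bibitem{GP} C. Greither - C.D. Popescu, ``The Galois module structure of $\ell$-adic realizations of Picard $1$-motives and applications'', \emph{Int. Math. Res. Not.} (2012), no. 5, 986--1036.

\bibitem{Hayes} D.R. Hayes, ``A brief introduction to Drinfeld modules'', in \emph{The Arithmetic of Function Fields} (Columbus, OH, 1991), de Gruyter, 1992, 1--32.

\bibitem{MW} B. Mazur - A. Wiles, ``Class fields of abelian extensions of $\Q$'', \emph{Invent. Math.} \textbf{76} (1984), 179--330.

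\bibitem{MilAV} J.S. Milne, ``Abelian varieties'', in \emph{Arithmetic Geometry} (G. Cornell and J.H. Silverman, eds.), Springer-Verlag, 1986, 103--150.

\bibitem{MilJV} J.S. Milne, ``Jacobian varieties'', in \emph{Arithmetic Geometry} (G. Cornell and J.H. Silverman, eds.), Springer-Verlag, 1986, 167--212.

\bibitem{Mum} D. Mumford, \emph{Abelian Varieties}, Tata Institute of Fundamental Research, Bombay, 1970.

\bibitem{Nak} S. Nakajima, ``Equivariant form of the Deuring--\v{S}afarevi\v{c} formula for Hasse--Witt invariants'', \emph{Math. Z.} \textbf{190} (1985), 559--566.

\bibitem{Shi} D. Shiomi, ``On the Deuring--Shafarevich formula'', \emph{Tokyo J. Math.} \textbf{34} (2011), 313--318.

\end{thebibliography}
\end{document}
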